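\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\Var}{\mathrm{Var}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}

\title{\bf{Concentration of measure for uniform high genus triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract.} We consider uniform triangulations with $2n$ faces whose genus is proportional to $n$. We prove that every function that changes by at most one under a flip has Gaussian concentration at scale $\sqrt n$, up to a power of $\log n$. The scale is optimal up to this logarithmic factor. This controls at once global parameters such as the minimum bisection, the treewidth, the independence number and the free energy of the Ising model.

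\section{Introduction}

\paragraph{High genus maps} A uniform triangulation whose genus is proportional to its size is a discrete model of a random hyperbolic surface. Budzinski and Louf \cite{BL21} identified its local limit, a random hyperbolic triangulation of the plane. Attention then turned to the properties that this limit does not see. Louf \cite{Lou20} showed, for quadrangulations, that the ball around the root stays planar up to a logarithmic radius, although short non-separating cycles may appear elsewhere. For triangulations, Budzinski, Chapuy and Louf \cite{BCL23} proved isoperimetric inequalities and showed that the diameter is logarithmic. Lions \cite{Lio26} found the first order of typical distances, and Lions and Louf \cite{LL26} found large expander subgraphs.

\paragraph{Concentration of measure} Each of these works deals with a particular observable. For random regular graphs, there is also an inequality that covers a whole class of observables: a function that changes little when two edges are switched has sub-Gaussian tails at scale $\sqrt n$ (see \cite{Wor99}). It comes from the configuration model, and it says nothing about high genus maps. Indeed, for $\theta<\frac12$, a uniform gluing of $2n$ triangles has genus $\lfloor\theta n\rfloor$ with probability $n^{-(1-2\theta+o(1))n}$ \cite{BL21}, far below the range of such inequalities. We are not aware of any general concentration inequality for these maps. The purpose of this paper is to prove one.

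\paragraph{Flips} To \emph{flip} an edge that separates two distinct triangles is to replace it by the other diagonal of the quadrangle they form. This preserves the size and the genus. We write $d(T,T')$ for the least number of flips needed to turn $T$ into $T'$, roots being ignored. The resulting metric space is a combinatorial analogue of moduli space \cite{DP19}. In high genus, the distance between two independent uniform triangulations is of order $n\log n$, by the diameter bound of \cite{DP19} and the counting argument of \cite{STT92}.

\paragraph{Our results} Throughout, $\theta\in(0,\frac12)$ is fixed, $g=g_n$ satisfies $g_n/n\to\theta$, and $T^{(n)}$ is a uniform rooted triangulation of genus $g$ with $2n$ faces. Our main result is that any two sets of triangulations that are not too small are at distance $n^{1/2+o(1)}$.

\begin{thm}\label{thm_sets}
There is a constant $C_\theta$ such that the following holds for $n$ large enough and all $u\geq1$. If $\P(T^{(n)}\in\cA)\geq e^{-u}$ and $\P(T^{(n)}\in\cB)\geq e^{-u}$, then there are $T\in\cA$ and $T'\in\cB$ with
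\[d(T,T')\leq C_\theta\sqrt{nu}\,\log^7n.\]
\end{thm}

Call a real function $F$ on triangulations \emph{Lipschitz} if $|F(T)-F(T')|\leq d(T,T')$.

\begin{thm}\label{thm_functions}
There is a constant $c_\theta>0$ such that, for $n$ large enough, every Lipschitz function $F$ and every $r\geq0$,
\[\P\left(|F(T^{(n)})-\E F(T^{(n)})|\geq r\sqrt n\log^7n\right)\leq 2e^{-c_\theta r^2}.\]
Moreover, some Lipschitz function satisfies $\Var\, F(T^{(n)})\geq c_\theta n$.
\end{thm}

A flip deletes one edge and adds another. Hence Theorem~\ref{thm_functions} applies to every graph parameter that changes by a bounded amount when an edge is deleted. Examples are the independence and matching numbers, the minimum bisection, the maximum cut, the treewidth, the minimal genus of the underlying graph, the logarithm of the Ising partition function at any fixed temperature, and the number of adjacency eigenvalues in any interval. All of them have fluctuations at most $n^{1/2+o(1)}$.

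The proof starts by giving random exponential lengths to the edges of the dual map. The distance to the root then turns it into an object that we call a \emph{relief}, with one source and linearly many faces (see Section~\ref{sec_def}). The constraint on the number of faces is what makes the model difficult, and the following duality removes it.

\begin{prop}\label{prop_duality}
There is a measure preserving involution $R\mapsto R^*$ on reliefs that preserves the genus and exchanges the number of sources with the number of faces.
\end{prop}

The dual relief has one face and many sources. We show that its law is at most $e^{O(\log^6n)}$ times that of a model built from independent choices. We then show that a small change in this model can be realized by few flips.

\paragraph{Structure of the paper} Section~\ref{sec_def} contains the definitions, and Section~\ref{sec_discussion} discusses related work and open problems. Proposition~\ref{prop_duality} is proved in Section~\ref{sec_duality}. In Section~\ref{sec_flips} we reduce Theorem~\ref{thm_sets} to a statement about reliefs with one face, which is proved in Section~\ref{sec_reliefs}. Section~\ref{sec_functions} proves Theorem~\ref{thm_functions}.

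\section{Definitions}\label{sec_def}

A \emph{map} is a finite connected graph, with loops and multiple edges allowed, together with a cyclic order of the half-edges around each vertex. Its \emph{faces} are the boundary cycles of the thickened graph, and its \emph{genus} is given by Euler's formula. It is \emph{unicellular} if it has one face, and \emph{rooted} if an oriented edge is distinguished.

A \emph{triangulation} is a map whose faces have degree $3$. We write $\cT(n,g)$ for the set of rooted triangulations of genus $g$ with $2n$ faces, and $\tau(n,g)$ for their number. They have $V_n=n+2-2g$ vertices. Their duals are the \emph{cubic} maps with $2n$ vertices and $V_n$ faces. In the dual, a flip contracts an edge that is not a loop and expands it in the other way.

A \emph{piece} is a connected cubic map in which some half-edges, called \emph{legs}, are left unmatched. Walking along a face, we go around each leg that we meet. The \emph{leg permutation} sends each leg to the next leg on its face. A face without legs is \emph{closed}.

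A \emph{relief} is a map whose vertices carry distinct real heights, defined up to a common translation. It has no loops, and each vertex is of one of three kinds:
\begin{itemize}
\item a \emph{source} has one edge, which goes up;
\item a \emph{peak} has two edges, which both go down;
\item a \emph{fork} has three edges, one going down and two going up.
\end{itemize}
The \emph{length} of an edge is the difference between the heights of its ends. The length of a part of a relief is the sum of the lengths of its edges. We put a measure on reliefs as follows. For each map with a total order on its vertices, take the Lebesgue measure on the gaps between consecutive heights, with density $e^{-\text{total length}}$. We refer to this measure as the \emph{weight}.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $\theta$, as do the constants in $O(\cdot)$ and $\asymp$. We always assume that $n$ is large enough.

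\section{Discussion and conjectures}\label{sec_discussion}

\paragraph{Origin of the tools} Cubic maps with exponential edge lengths were studied in the planar case by Ambj\o rn and Budd \cite{AB16}. Proposition~\ref{prop_duality} should be seen as a version, with continuous lengths, of the bijections of Miermont \cite{Mie09} and Ambj\o rn--Budd \cite{AB13}, which together exchange faces and local extrema of the labels. The reduction of a unicellular map to its kernel follows the scheme decomposition of Chapuy, Marcus and Schaeffer \cite{CMS09}. There the genus is fixed and there are finitely many kernels. Here the kernel has linear size, and the main work is to understand its law. The switching martingale used at the end of Section~\ref{sec_conc} is the usual one for random matchings \cite{McD89,Wor99}.

\paragraph{The logarithmic factor} We have not tried to optimize the exponent $7$. Our method cannot remove the logarithms, because it modifies the map along geodesics to the root. We do not expect them to be necessary.

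\begin{conj}
Theorems~\ref{thm_sets} and~\ref{thm_functions} hold without the factor $\log^7n$.
\end{conj}

\paragraph{The flip walk} Consider the Markov chain that flips a uniform edge at each step. On triangulations of the sphere, it needs at least $cn^{5/4}$ steps to mix \cite{Bud17}. In high genus we expect it to relax faster.

\begin{conj}\label{conj_gap}
The inverse spectral gap of the flip walk on $\cT(n,g_n)$ is $n^{1+o(1)}$.
\end{conj}

This would imply that every Lipschitz function has variance at most $n^{1+o(1)}$. Theorem~\ref{thm_functions} establishes that consequence, and it gives the lower bound in the conjecture. We do not prove the upper bound.

\section{Proof of Proposition~\ref{prop_duality}}\label{sec_duality}

Take a relief and cut each peak into two vertices of degree one, called \emph{tips}. Every tip and every fork has exactly one edge going down. We therefore obtain a forest of planted plane binary trees, one for each source. Call \emph{valleys} the sources and the forks.

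Along the contour of a tree, the height has its local maxima at the tips. It has one local minimum at each valley; for a fork, this is the corner between the two upper edges. Let $\up(v)$ be the tip that follows the valley $v$, and let $\down(\ell)$ be the valley that follows the tip $\ell$. Let $\alpha$ be the involution exchanging the two tips of each peak.

Conversely, consider a cyclic sequence of alternating valleys and tips in which each tip is higher than its two neighbours. It is the contour of a unique tree: the lowest valley is the source, and the remaining sequence is split recursively at its lowest valley. Hence a relief is the same thing as a connected system $(\up,\down,\alpha)$ with heights, where $\up$ and $\down$ are bijections, $\alpha$ pairs tips of equal height, the heights are otherwise distinct, and each tip is higher than the valleys before and after it.

The trees are the cycles of $\down\circ\up$. The contour of a face follows the same rule as that of a tree, except that on reaching a tip it continues from the other tip of the same peak. So the faces are the cycles of $\down\circ\alpha\circ\up$.

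We define $R^*$ by replacing $\up$ with $\alpha\circ\up$. This gives a relief because $\alpha$ preserves heights. The operation is an involution, and it exchanges trees and faces. It does not change the heights, nor the total length, which is the sum of the heights of the tips minus that of the valleys. So it preserves the weight.

Finally, suppose there are $s$ sources, $k$ forks, $b$ peaks and $f$ faces. Counting edges by their lower and by their upper ends gives $s+2k=k+2b$. Euler's formula then reads $2-2g=s+f-b$, which is symmetric in $s$ and $f$. This proves Proposition~\ref{prop_duality}. \qed

\paragraph{The relief of a triangulation} Let $T\in\cT(n,g)$. In its dual, subdivide the root edge and attach a leaf to the new vertex, on the right. This gives a bijection $T\mapsto G$ onto the maps of genus $g$ with one leaf and $2n+1$ vertices of degree $3$. A flip of $G$ either moves the leaf or is a flip of $T$.

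Give the edges of $G$ independent exponential lengths of mean $1$, and let the height be the distance to the leaf. Almost surely the geodesics from the leaf form a spanning tree. Each of the $n+1$ other edges contains one local maximum of the height, where we put a peak. We obtain a relief with one source and $V_n$ faces.

Every such relief of genus $g$ arises from exactly one choice of $T$ and of the lengths. Indeed, from any vertex the descending path to the source is a geodesic. An edge $vw$ carrying a peak at height $h$ has length $2h-h(v)-h(w)$, so the change of variables from lengths to heights has Jacobian $2^{n+1}$.

It follows that the reliefs of genus $g$ with one source and $V_n$ faces have total weight $2^{-n-1}\tau(n,g)$, and that the relief $R^{(n)}$ of $T^{(n)}$ has law proportional to the weight. By Proposition~\ref{prop_duality}, the dual $U^{(n)}=(R^{(n)})^*$ has law proportional to the weight on unicellular reliefs of genus $g$ with $V_n$ sources.

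\section{Concentration for the flip distance}\label{sec_flips}

In this section we cut unicellular reliefs into parts called strands. Proposition~\ref{prop_strands} is a concentration inequality for these parts, and we show that it implies Theorem~\ref{thm_sets}.

\subsection{Strands}

Let $U$ be a unicellular relief of genus $g\geq1$. Its \emph{core} is obtained by repeatedly deleting vertices of degree one. Suppressing the vertices of degree two in the core gives the \emph{kernel}. This is a unicellular cubic map with
\[N=4g-2\asymp n\]
vertices, all of them forks of $U$. It has no loop, since a loop would bound a second face. At each kernel vertex, label the half-edges $0,1,2$ in cyclic order, where $0$ is the one that goes down in $U$.

Each of the $3N/2$ kernel edges defines a \emph{strand}. It consists of the corresponding path of the core, the trees hanging from the inner vertices of this path, all their heights (including those of the two ends), and the labels at the two ends. The \emph{size} of a strand is its length plus its number of sources. Two unicellular reliefs \emph{differ by at most $k$ strands} if, after a translation of the heights, all but $k$ strands of one are strands of the other.

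\begin{prop}\label{prop_strands}
Let $\log^6n\leq u\leq n/\log^2n$, and suppose that $U^{(n)}$ lies in each of two sets $\cA,\cB$ with probability at least $e^{-u}$. Then there are $U\in\cA$ and $U'\in\cB$ that differ by at most $C\sqrt{nu}\log n$ strands. Moreover, $U$ can be taken \emph{tame}, in the following sense:
\begin{itemize}
\item for every $j$, any $j$ strands have total size at most $C(j\log n+u)$;
\item the heights of all but $Cu$ kernel vertices lie in an interval of length $C\log n$.
\end{itemize}
\end{prop}

The proof is given in Section~\ref{sec_reliefs}.

\subsection{Two known results}

The first is the bounded ratio lemma of Budzinski and Louf.

\begin{lem}[\cite{BL21}]\label{lem_BRL}
For every $\varepsilon>0$ there is $K$ such that $\tau(n,g)\leq K\tau(n-1,g)$ whenever $g/n\leq\frac12-\varepsilon$.
\end{lem}

The second is the diameter bound of Disarlo and Parlier, which we state in dual form.

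\begin{lem}[{\cite[Theorem 1.4]{DP19}}]\label{lem_DP}
Two cubic maps of genus $h$ with $f$ labelled faces are related by $O(h\log(h+1)+f\log(f+1))$ flips. The implied constant is absolute.
\end{lem}

\subsection{Technical lemmas}

We first extend Lemma~\ref{lem_DP} to pieces.

\begin{lem}\label{lem_pieces}
Suppose that two pieces have the same number $M\geq2$ of vertices, the same labelled legs, the same leg permutation and the same number of closed faces. Then they are related by $O(M\log M)$ flips.
\end{lem}

\begin{proof}
The two pieces have the same cycle rank. If they are trees, they are dual to two triangulations of one polygon, and $2M$ flips suffice. Otherwise each consists of a core and of hanging trees that carry the legs. Each of the following moves is one flip:
\begin{itemize}
\item splitting a hanging tree into its two main subtrees, or the reverse operation;
\item sliding a hanging tree along its face past the next vertex of the core, if this vertex carries no tree on the same side.
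\end{itemize}
Split all the hanging trees into single legs. In each face with legs, choose a leg, the same in both pieces. Slide it once around the face, merging it with each leg of that face on the way. This takes $O(M)$ flips in total. Now each face contains at most one hanging tree, and this tree is the same in both pieces.

If the cores are cycles, we are done. Otherwise the two kernels are cubic maps with the same numbers of vertices and faces. Label each face by its tree if it has one, and label the closed faces arbitrarily. By Lemma~\ref{lem_DP}, the kernels are related by $O(M\log M)$ flips. Before each of these flips, slide away the trees attached to the edge concerned; there are at most two. At the end, slide each tree along its face to its required position, which takes $O(M)$ more flips.
\end{proof}

The next lemma gives two properties of the map $G$ of $T^{(n)}$ and of its edge lengths.

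\begin{lem}\label{lem_good}
Let $u\geq\log n$. With probability at least $1-2e^{-2u}$:
\begin{enumerate}
\item for every $j$, any $j$ faces of $G$ have total degree at most $C(j\log n+u)$;
\item every subtree of $G$ that contains the leaf and has $j\geq u$ edges has length at least $cj$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first point we may ignore the leaf and work in the dual of $T^{(n)}$. Choose distinct faces $f_1,\dots,f_j$, and choose $k_i\geq2$ edge sides in $f_i$. Put a new vertex on each chosen side. Join the $k_i$ new vertices inside $f_i$ by a plane binary tree whose shape depends only on $k_i$.

The result is a rooted cubic map of genus $g$ with $2n'$ vertices, where $n'=n+\sum(k_i-1)\leq7n$. Given the $k_i$, the operation can be undone if we mark one half-edge for each $i$. By Lemma~\ref{lem_BRL},
\[\E\sum_{f_1,\dots,f_j}\ \prod_i\binom{\deg f_i}{k_i}\leq(42n)^jK^{\sum k_i}.\]
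Set $\eta=1/(2K)$, multiply by $\eta^{\sum k_i}$ and sum over the $k_i$. For $D\geq2$ we have $(1+\eta)^D-1-\eta D\geq c(1+\eta)^D$. So the sum of $(1+\eta)^{\sum\deg f_i}$ over the $j$-tuples of distinct faces of degree at least $2$ has expectation at most $(Cn)^j$. Markov's inequality and a union bound over $j$ give the first point.

For the second point, there are at most $4^j$ subtrees with $j$ edges containing the leaf. Each has length less than $cj$ with probability at most $(cj)^j/j!\leq(ec)^j$. We take $c$ small and sum over $j\geq u$.
\end{proof}

We can now turn a change of strands into a sequence of flips. This step is deterministic.

\begin{lem}\label{lem_surgery}
Let $R,R'$ be reliefs obtained from $T,T'\in\cT(n,g)$, with underlying maps $G,G'$. Suppose that $R$ satisfies the conclusions of Lemma~\ref{lem_good}, that $R^*$ is tame, and that $R^*$ and $R'^*$ differ by at most $k$ strands, where $k\geq u$. Then $d(T,T')\leq Ck\log^3n$.
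\end{lem}

\begin{proof}
We may assume that some strand is not shared.

\textbf{Step 1: the common part.} The contour of the unique tree of $R$ is the contour of the unique face of $R^*$. The latter runs once along each side of each strand. Call \emph{run} a maximal sequence of consecutive sides of shared strands. The side that follows a given side is determined by the height and the label at its end. Hence $R^*$ and $R'^*$ have the same runs.

A fork $v$ of $R$ is a local minimum of the contour. Its \emph{span} is the largest closed interval of the contour around this minimum on which the height is at least $h(v)$. The span is the contour of the subtree above $v$. Call $v$ \emph{safe} if its span lies in the interior of a run. This property depends only on the run, so $R$ and $R'$ have the same safe forks, with the same subtrees above them.

The tips of these subtrees are corners of peaks of shared strands. Two tips are glued in $R$ exactly when they are the two corners of one peak of $R^*$, and likewise in $R'$. Therefore two half-edges at safe forks form an edge of $G$ if and only if they form an edge of $G'$.

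If all forks are safe, then $G=G'$. Otherwise, since the forks below an unsafe fork are unsafe, the unsafe forks and the leaf span a subtree in each of $G$ and $G'$.

\textbf{Step 2: there are at most $Ck\log n$ unsafe forks.} By tameness, for a large constant $C'$, at most $u$ strands of $R^*$ have length more than $C'\log n$. Add to them the strands incident to the $Cu$ exceptional kernel vertices. Together these strands have length at most $Cu\log n$, and all the other strands lie in an interval $I$ of heights of length $C\log n$. The two contours coincide, so the part of $R$ with heights outside $I$ also has length at most $Cu\log n$.

Each unsafe fork of $R$ lies on a geodesic from the source to a point visited by an unshared side. The union of these geodesics consists of the points visited by the unshared sides, together with the geodesics to the starting points of these sides. There are at most $2k$ such sides. Hence this union has length at most
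\[C(k\log n+u)+2k|I|+Cu\log n\leq Ck\log n.\]
The claim follows from the second point of Lemma~\ref{lem_good}.

\textbf{Step 3: flipping.} Call a face safe if all its vertices are safe forks. By Step 1, $G$ and $G'$ have the same safe faces. Let $O$ be the set of forks whose three corners lie on safe faces. This set and the edges incident to it are the same in $G$ and $G'$. Let $H$ and $H'$ be what remains of $G$ and $G'$ when $O$ and the leaf are removed, the cut edges becoming legs.

Every vertex of $H$ is joined to an unsafe fork along an unsafe face, and such a face avoids $O$. So $H$ is connected, and so is $H'$. They have the same vertices and the same legs.

The faces of $G$ that meet $O$ are safe, so the two leg permutations agree on the legs pointing to $O$. The leg pointing to the leaf is a fixed point of both. Finally, $G$ and $G'$ both have $V_n$ faces, and the same faces meet $O$. So $H$ and $H'$ have the same number of closed faces.

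By Step 2 and the first point of Lemma~\ref{lem_good}, $H$ has at most $Ck\log^2n$ vertices. We conclude by Lemma~\ref{lem_pieces}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sets}}

By Lemma~\ref{lem_DP}, all distances are $O(n\log n)$, so we may assume $u\leq n/\log^3n$. Put $v=2u+\log^6n$. Consider the event that $T^{(n)}\in\cA$ and that the conclusions of Lemma~\ref{lem_good} hold with parameter $v$. It is determined by $U^{(n)}$, and it has probability at least $e^{-u}-2e^{-2v}\geq e^{-v}$. The same holds for $\cB$.

Apply Proposition~\ref{prop_strands} to these two events, and then Lemma~\ref{lem_surgery} with $k=C\sqrt{nv}\log n$. We obtain $T\in\cA$ and $T'\in\cB$ with
\[d(T,T')\leq C\sqrt{nv}\log^4n\leq C\sqrt{nu}\log^7n.\]
This proves Theorem~\ref{thm_sets}, given Proposition~\ref{prop_strands}. \qed

\section{Random unicellular reliefs}\label{sec_reliefs}

This section proves Proposition~\ref{prop_strands}. We keep the genus fixed but let the number $V$ of sources vary, which makes the strands independent given the kernel. We compare the kernel with a model of independent choices and prove concentration there. At the end we condition on $V=V_n$.

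Let $0<x<x_c=1/(6\sqrt3)$, and give each source an additional weight $x$. Let $Z(x)$ be the total weight of the unicellular reliefs of genus $g$, and let $\P_x$ be the corresponding probability measure. Until Section~\ref{sec_sources}, $x$ lies in a compact set $J\subset(0,x_c)$ and constants depend only on $J$.

\subsection{Summing over the strands}

Let $B\in(0,\frac{3-\sqrt3}{6})$ be the solution of $x=B(1-B)(1-2B)$, and set
\[A=B(1-B),\qquad\mu=1-2B,\qquad m=\sqrt{1-6B+6B^2}.\]
Then $0<m<\mu<1$ and $\mu^2-m^2=2A$. Also $m\to0$ as $x\to x_c$.

\begin{lem}\label{lem_strand}
Fix two heights at distance $\Delta>0$, and a label at each. The strands with these ends have total weight $e^{-m\Delta}/(2m)$, multiplied by $\mu-m$ if the lower label is $0$, and by $\mu+m$ if the upper label is $0$. If such a strand is chosen proportionally to its weight, its size $S$ satisfies $\E e^{cS}\leq e^{C(1+\Delta)}$.
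\end{lem}

\begin{proof}
Integrating over the length of an edge of a hanging tree gives a factor $1$. Let $A'$ and $B'$ be the weights of the hanging trees whose first edge goes down and up, respectively. An edge going down ends at a source or at one of the two upper half-edges of a fork. An edge going up ends at a peak or at the lower half-edge of a fork. Thus $A'=x+2A'B'$ and $B'=A'+B'^2$. The power series solution is $A'=A$, $B'=B$.

Now follow the core path from one end to the other. Each edge goes up or down. A fork that keeps the direction has weight $2B$, a peak has weight $1$, and a fork that turns from down to up has weight $2A$. Set
\[D=\begin{pmatrix}(1-\lambda)^{-1}&0\\0&(1+\lambda)^{-1}\end{pmatrix},\qquad K=\begin{pmatrix}2B&1\\2A&2B\end{pmatrix},\]
with indices in the order (up, down). Sort the strands by the directions of their first and last edges. For $|\lambda|<m$, the integral of their weight against $e^{\lambda\Delta}$, over signed height differences $\Delta$, is
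\[\sum_{j\geq0}(DK)^jD=(D^{-1}-K)^{-1}=\frac1{m^2-\lambda^2}\begin{pmatrix}\mu+\lambda&1\\2A&\mu-\lambda\end{pmatrix}.\]
Inverting the transform, the weights for $\Delta>0$ are
\[\frac{e^{-m\Delta}}{2m}\begin{pmatrix}\mu+m&1\\(\mu-m)(\mu+m)&\mu-m\end{pmatrix}.\]
The first edge goes down exactly when the lower label is $0$. The last edge goes up exactly when the upper label is $0$. This proves the formula.

A strand with $s$ sources has $s$ inner forks and at most $s+1$ peaks. Multiply its weight by $e^{cS}$ and rescale the heights by $1-c$. The new total weight is at most a constant times the total weight for the parameters $xe^c(1-c)^{-3}$ and $(1-c)\Delta$. This is bounded if $c$ is small. The original total weight is at least a positive constant times $e^{-\Delta}$, and the moment bound follows.
\end{proof}

Number the kernel vertices by increasing heights $h_1<\dots<h_N$. Give a half-edge of the kernel the sign $+1$ if its kernel edge leads to a higher vertex, and $-1$ otherwise. Let $\xi_t=(\xi_t^0,\xi_t^1,\xi_t^2)$ be the signs at vertex $t$, and let $d_t$ be the number of negative ones. Set
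\[s(\xi_t)=\xi_t^0+\xi_t^1+\xi_t^2,\qquad p_t=s(\xi_1)+\dots+s(\xi_t),\qquad\kappa(\xi_t)=\mu-m\xi_t^0.\]
Thus $p_t$ counts the kernel edges between the first $t$ vertices and the others.

A sequence $\xi$ is \emph{admissible} if $p_N=0$, if $p_t\geq1$ for $1\leq t<N$, and if $d_t\leq p_{t-1}$ for all $t$. A \emph{matching} of $\xi$ pairs each negative half-edge with a positive half-edge of a lower vertex. It is built by treating the negative half-edges from bottom to top. Each picks one of the \emph{open} half-edges, that is, the positive half-edges of lower vertices that are still unmatched. So there are $\prod_t(p_{t-1})_{d_t}$ matchings, where $(p)_d=p(p-1)\cdots(p-d+1)$.

By Lemma~\ref{lem_strand}, the weight of a kernel with its heights is
\[(2m)^{-3N/2}\prod_{t\leq N}\kappa(\xi_t)\prod_{t<N}e^{-mp_t(h_{t+1}-h_t)}.\]
So under $\P_x$, given the signs and the matching, the variables $E_t=mp_t(h_{t+1}-h_t)$ are independent exponentials of mean $1$. Given the heights as well, the strands are independent. Moreover,
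\begin{equation}\label{eq_Z}
Z(x)=(2m)^{-3N/2}\,m^{1-N}\sum\ \prod_{t\leq N}\kappa(\xi_t)\prod_{t<N}\frac1{p_t},
\end{equation}
where the sum is over admissible sequences with a unicellular matching.\footnote{For $g=1$ this gives $Z=A/(4m^4)=\frac14x+\frac{28}8x^2+\frac{664}{16}x^3+\cdots$, in agreement with the numbers $1,28,664$ of rooted triangulations of the torus.}

\subsection{Comparison with independent signs}

For $y\in\mathbb R$, define a law $\pi_y$ on $\{\pm1\}^3$ by
\[\pi_y(\zeta)=\frac{\kappa(\zeta)e^{-ys(\zeta)}}{L(y)},\qquad L(y)=\sum_\zeta\kappa(\zeta)e^{-ys(\zeta)}.\]
Under $\pi_y$ the three signs are independent. Let $\rho$ be the probability density proportional to $L^{-2}$. Then $\rho(y)\asymp e^{-6|y|}$, and $\log\rho(y)$ and $\log\pi_y(\zeta)$ are Lipschitz in $y$. The point of this choice is that the mean of $s$ under $\pi_y$ is $\rho'(y)/(2\rho(y))$.

Let $\Phi$ be the distribution function of $\rho$, and let $y_t=\Phi^{-1}((t-\frac12)/N)$. For $1\leq t<N$, set
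\[a_t=\frac1{2(y_{t+1}-y_t)},\qquad\tilde t=\min(t,N-t).\]
The function $P(v)=\frac N2\rho(\Phi^{-1}(v/N))$ satisfies $P(v)\asymp\min(v,N-v)$. Its derivative is the mean of $s$ under $\pi_{\Phi^{-1}(v/N)}$, so it is monotone and bounded by $3$. By the mean value theorem, $a_t=P(v)$ for some $v$ with $|v-t|\leq\frac12$. Therefore, if the $\xi_t$ have laws $\pi_{y_t}$,
\begin{equation}\label{eq_means}
a_t\asymp\tilde t,\qquad\sum_{r\leq t}\E s(\xi_r)=a_t+O(1),\qquad\sum_{r>t}\E s(\xi_r)=-a_t+O(1).
\end{equation}

We define a measure $\Q$, of mass at most $1$, in four steps.
\begin{enumerate}
\item Draw the $\xi_t$ independently with laws $\pi_{y_t}$, and discard the outcome if it is not admissible.
\item Draw independent exponentials $E_t$ of mean $1$, and let $h_{t+1}-h_t=E_t/(mp_t)$.
\item Draw a uniform matching.
\item Draw the strands independently, proportionally to their weights.
\end{enumerate}
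The outcome is a set of $3N/2$ strands, which need not form a unicellular relief. We use the rescaled heights $z_t=mh_t/2$, and we always fix the translation by $z_{N/2}=y_{N/2}$.

\begin{lem}\label{lem_domination}
We have $\P_x\leq e^{C\log^2N}\,\Q$.
\end{lem}

\begin{proof}
For admissible signs, summation by parts gives $\sum_ty_ts(\xi_t)=-\sum_{t<N}p_t/(2a_t)$. Hence $\P_x$ is proportional to $W\,\mathbf 1_{\text{one face}}\,\Q$, where
\[W=\prod_{t\leq N}(p_{t-1})_{d_t}\prod_{t<N}\frac{e^{(1-p_t/a_t)/2}}{p_t\sqrt{a_t}}.\]
It is enough to show that $W\leq N^C$ and that $\int W\mathbf 1_{\text{one face}}\,d\Q\geq e^{-C\log^2N}$.

\textbf{Step 1: the upper bound.} Since $p_0=p_N=0$ and $p_{t-1}-d_t=p_t-(3-d_t)$, we have
\begin{equation}\label{eq_gauge}
\prod_{t\leq N}(p_{t-1})_{d_t}=\prod_{t\leq N}\sqrt{(p_{t-1})_{d_t}(p_t)_{3-d_t}}.
\end{equation}
Under each square root there are three factors, each between $\max(1,p_t-2)$ and $p_t+3$. We use $(p+3)^3\leq p^2(p+63)$ for $p\geq1$, and then $v\leq e^{v-1}$. This gives
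\[W\leq C\prod_{t<N}\Big(\frac{p_t+63}{a_t}\Big)^{1/2}e^{(1-p_t/a_t)/2}\leq C\prod_{t<N}e^{32/a_t}\leq N^C.\]

\textbf{Step 2: typical signs.} Let $\ell=\lceil\log^2N\rceil$. Let $\mathcal E$ be the event that the first $\ell$ vertices have only positive signs, the last $\ell$ have only negative signs, $p_N=0$, and
\[|p_t-a_t|\leq C\sqrt{\tilde t\log N}\qquad\text{whenever }\tilde t>\ell.\]
Each of the first and last $\ell$ vertices fails its requirement with probability $O((\ell/N)^{1/3})$. So these requirements hold with probability $1-o(1)$, and conditioning on them changes the sums in \eqref{eq_means} by $o(1)$.

After this conditioning, $p_N$ is a sum of an even number of independent signs, with mean $O(1)$ and variance of order $N$. By the local limit theorem, it vanishes with probability at least $c/\sqrt N$. Hoeffding's inequality, applied to the partial sums from the nearer end, shows that the last requirement removes probability at most $1/N$.

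On $\mathcal E$ the signs are admissible and $p_t\asymp\tilde t$ for $1\leq t<N$. In particular $\Q(\mathcal E)\geq c/\sqrt N$. By \eqref{eq_gauge}, on $\mathcal E$ we also have
\[\log W\geq-C\ell-C\sum_{t<N}\frac1{p_t}-C\sum_{\tilde t>\ell}\frac{(p_t-a_t)^2}{a_t^2}\geq-C\log^2N.\]

\textbf{Step 3: one face.} It remains to show that, given signs in $\mathcal E$, the matching is unicellular with probability at least $N^{-C}$. While the matching is built, regard all unmatched half-edges as legs, and let $\varphi$ be the leg permutation. Initially its cycles have length $3$.

Suppose that $\varphi$ has no fixed point, and match $e$ with $f$. If they lie in different cycles, of lengths $a$ and $b$, these merge into a cycle of length $a+b-2$. If $f=\varphi^j(e)$ in a cycle of length $a$, this cycle splits into cycles of lengths $j-1$ and $a-j-1$, where length zero means a closed face. So if $f\notin\{\varphi^{\pm1}(e),\varphi^{\pm2}(e)\}$, we create neither a closed face nor a fixed point.

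We impose this condition at all vertices $t\leq N-2$. Each choice there has at least $p_{t-1}-2\geq7$ options, so the total probability is at least $\exp(-C\sum_{t<N}1/p_t)\geq N^{-C}$. At vertex $N-1$, we impose it for the first two choices, which have $6$ and $5$ options. For the third choice we only avoid closing a face, which excludes at most $2$ of the $4$ options.

Three open half-edges remain, and $\varphi$ induces a permutation $\psi$ of them. After the last vertex is matched, the faces correspond to the cycles of $\psi\gamma$, where $\gamma$ is a uniform $3$-cycle. By Euler's formula, the number of faces has the parity of $N/2=2g-1$. Hence $\psi$ is even, and $\psi\gamma$ is a $3$-cycle for at least one of the two values of $\gamma$.
\end{proof}

\subsection{Concentration under $\Q$}\label{sec_conc}

In this subsection, $\log^2N\leq u\leq N/\sqrt{\log N}$. Call \emph{profile} the set $\omega=\{(z_t,\xi_t):t\leq N\}$. It is \emph{regular} if
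\begin{equation}\label{eq_regular}
|p_t-a_t|\leq C_1\sqrt{u\tilde t}\quad\text{and}\quad|z_t-y_t|\leq C_1\sqrt{u/\tilde t}\qquad\text{whenever }\tilde t\geq C_2u.
\end{equation}
Here $C_1$ is a large constant. The constant $C_2$ is then taken large enough that the two bounds are at most $a_t/2$ and $1$.

\begin{lem}\label{lem_regular}
The outcomes that are not tame, or whose profile is not regular, have $\Q$-measure at most $e^{-2u}$.
\end{lem}

\begin{proof}
The first bound in \eqref{eq_regular} follows from \eqref{eq_means} and Hoeffding's inequality. Fix signs that satisfy it. Up to sign, $z_t-y_t$ is the sum of
\[\frac{E_r-1}{2p_r}+\Big(\frac1{2p_r}-\frac1{2a_r}\Big)\]
over the gaps $r$ between $t$ and $N/2$. The second terms sum to $O(\sqrt u\sum\tilde r^{-3/2})=O(\sqrt{u/\tilde t})$. By Bernstein's inequality, the first terms sum to $O(\sqrt{u/\tilde t}+u/\tilde t)$ outside an event of probability $e^{-4u}$. This gives regularity. Since $|y_t|\leq C\log N$, it also gives the second condition of tameness.

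Now fix the matching and a set of $j$ kernel edges, with height differences $\Delta_e$ and strand sizes $S_e$. With $w_t=\min(1,j/p_t)$, we have
\[m\sum_e\Delta_e\leq\sum_tw_tE_t,\qquad\sum_tw_t\leq C(j\log N+u).\]
By Lemma~\ref{lem_strand} and Jensen's inequality, for $c$ small enough,
\[\E e^{c\sum S_e}\leq e^{Cj}\,\E e^{\frac12\sum w_tE_t}\leq e^{Cj+\sum w_t}\leq e^{C(j\log N+u)}.\]
We conclude by Markov's inequality and a union bound over $j$ and the at most $(2N)^j$ sets.
\end{proof}

We next compare profiles, using the cardinality $|\omega\triangle\omega'|$ of the symmetric difference.\footnote{The distances to Borel sets used below are universally measurable.}

\begin{lem}\label{lem_profiles}
Let $\Omega,\Omega'$ be two sets of regular profiles, each of $\Q$-measure at least $e^{-2u}$. Then there are $\omega\in\Omega$ and $\omega'\in\Omega'$ with $|\omega\triangle\omega'|\leq C\sqrt{Nu}$.
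\end{lem}

\begin{proof}
Let $\Pi$ be a Poisson process of unit intensity on $\mathbb R\times\{\pm1\}^3\times(0,\infty)$, and set
\[\bar\omega=\{(z,\zeta):(z,\zeta,v)\in\Pi\text{ for some }v\leq N\rho(z)\pi_z(\zeta)\}.\]
This is a Poisson process with $N$ points on average. We first show that it lies within distance $C\sqrt{Nu}$ of $\Omega$ with probability at least $e^{-3u}$.

Choose $q$ such that $\Q(\omega\in\Omega,\ p_{N/2}=q)\geq e^{-2u}/(3N)$. We build a profile from $\Pi$, starting in the middle. Set $z_{N/2}=y_{N/2}$ and $p_{N/2}=q$, and draw $\xi_{N/2}$ independently with law $\pi_{y_{N/2}}$. For $t\geq N/2$, let $(z_{t+1},\xi_{t+1})$ be given by the lowest point $(z,\zeta,v)$ of $\Pi$ such that
\[z>z_t\qquad\text{and}\qquad v\leq2p_t\,\pi_{y_{t+1}}(\zeta),\]
and set $p_{t+1}=p_t+s(\xi_{t+1})$. Proceed symmetrically downwards, with $p_{t-1}=p_t-s(\xi_t)$ and the threshold $2p_{t-1}\pi_{y_{t-1}}(\zeta)$. Stop if a threshold is not positive.

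The signs and the gaps so obtained have the laws prescribed by $\Q$. Hence, with probability at least $e^{-2u}/(3N)$, we obtain a profile $\omega\in\Omega$ whose partial sums are the numbers $p_t$ used in the construction. Assume that this happens.

Let $I=\{z:N\rho(z)\geq C_3u\}$ with $C_3$ large. By regularity, each $z\in I$ lies in an interval $[z_t,z_{t+1}]$ for which \eqref{eq_regular} applies to both $t$ and $t+1$. Then $z$ is within $O(\sqrt{u/\tilde t})$ of $y_t$ and of $y_{t+1}$, and $N\rho(z)\asymp\tilde t$. Recall that $2a_t=N\rho(y)$ for some $y\in[y_t,y_{t+1}]$. So the threshold used at $(z,\zeta)$ is
\[N\rho(z)\pi_z(\zeta)\Big(1+O\big(\sqrt{u/\tilde t}\big)\Big)=N\rho(z)\pi_z(\zeta)+O\Big(\sqrt{uN\rho(z)}\Big).\]
Apart from the middle point, every point of $\omega\triangle\bar\omega$ with height in $I$ therefore comes from a point of $\Pi$ in a deterministic region of measure $C\sqrt{uN}\int\sqrt\rho\leq C\sqrt{Nu}$.

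Outside $I$, the profile $\omega$ has $O(u)$ points, and $\bar\omega$ has a Poisson number of points with mean $O(u)$. Both Poisson counts are at most $C\sqrt{Nu}$ outside an event of probability $e^{-4u}$. This proves the claim, and the same argument applies to $\Omega'$.

Finally, $\bar\omega$ can be coupled with $N$ independent points so that they differ by at most $C\sqrt{Nu}$ points outside an event of probability $e^{-4u}$. By the bounded differences inequality \cite{McD89}, the distance from $\bar\omega$ to $\Omega$ is within $C\sqrt{Nu}$ of a deterministic number with probability at least $1-2e^{-4u}$. By the claim, this number is $O(\sqrt{Nu})$. So some outcome $\bar\omega$ is within $C\sqrt{Nu}$ of both $\Omega$ and $\Omega'$.
\end{proof}

\begin{lem}\label{lem_Q}
If $\Q(\cA)\geq e^{-u}$ and $\Q(\cB)\geq e^{-u}$, then $\cA$ and $\cB$ contain tame outcomes that differ by at most $C\sqrt{Nu}\log N$ strands.
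\end{lem}

\begin{proof}
Remove from $\cA$ and $\cB$ the outcomes excluded by Lemma~\ref{lem_regular}. The regular profiles $\omega$ with $\Q(\cA\mid\omega)\geq e^{-2u}$ have measure at least $e^{-u}-2e^{-2u}\geq e^{-2u}$, and likewise for $\cB$. By Lemma~\ref{lem_profiles}, there are regular profiles $\omega,\omega'$ with
\[\Q(\cA\mid\omega)\geq e^{-2u},\qquad\Q(\cB\mid\omega')\geq e^{-2u},\qquad k_0:=|\omega\triangle\omega'|\leq C\sqrt{Nu}.\]
Let $F$ be the least number of strands by which an outcome differs from an element of $\cA$.

\textbf{Step 1: concentration given the profile.} Reveal the negative half-edges from bottom to top, each with its partner and its strand. Suppose the current half-edge may pick $f$ or $f'$. Exchanging $f$ and $f'$ is a bijection between the two sets of possible continuations, and it changes at most two strands. So the martingale of $F$ has increments at most $2$.

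By Azuma's inequality, given any profile, $F$ is within $C\sqrt{Nu}$ of its conditional mean with probability more than $1-e^{-2u}$. In particular $\E(F\mid\omega)\leq C\sqrt{Nu}$.

\textbf{Step 2: changing the profile.} Build the matchings of $\omega$ and $\omega'$ together, from bottom to top. Let $O$ and $O'$ be the two sets of open half-edges. A vertex of $\omega\triangle\omega'$ increases $|O\triangle O'|$ by at most $3$.

At a negative half-edge of a common vertex, couple the two uniform choices optimally. They differ with probability at most $|O\triangle O'|/\max(|O|,|O'|)$. When they differ, the choice made in the larger set lies in $O\triangle O'$, so $|O\triangle O'|$ does not increase. Hence $|O\triangle O'|\leq3k_0$ at all times.

Use the same strand on every common edge. By regularity, the expected number of different strands is at most
\[Ck_0+Cu+C\sum_{\tilde t\geq C_2u}\frac{k_0}{\tilde t}\leq C\sqrt{Nu}\log N.\]
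So $\E(F\mid\omega')\leq C\sqrt{Nu}\log N$. Applying Step 1 to $\omega'$, we find an element of $\cB$ on which $F\leq C\sqrt{Nu}\log N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_strands}}\label{sec_sources}

It remains to show that prescribing the number of sources costs little.

\begin{lem}\label{lem_local}
There are a compact set $J\subset(0,x_c)$, depending only on $\theta$, and numbers $x=x_n\in J$ such that $\P_x(V=V_n)\geq e^{-C\log^6N}$.
\end{lem}

\begin{proof}
\textbf{Step 1: choosing $x$.} The number of rooted unicellular cubic maps is \cite{WL72}
\[\tau(2g-1,g)=\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}=N^{N/2}e^{O(N)}.\]
The sum in \eqref{eq_Z} has $3^NN!\,\tau(2g-1,g)/(3N)$ terms. We have $p_t\leq3N$ and $\kappa\geq\mu-m\geq A\geq x$, which gives a lower bound on $Z$. Equation \eqref{eq_gauge} gives an upper bound. With absolute constants, we obtain
\[(cx)^Nm^{1-5N/2}N^{N/2}\leq Z(x)\leq C^Nm^{1-5N/2}N^{N/2}.\]
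The reliefs with one source also give $Z(x)\geq x\,4^{-g}\,\tau(2g-1,g)$.

The function $\log Z$ is convex in $\log x$, with derivative $\E_xV$. Put $x_1=x_c/2$. Then
\begin{align*}
\E_xV\cdot\log(x_1/x)&\leq CN+\log(1/x)&&\text{for }x<x_1,\\
\E_xV\cdot\log(x/x_1)&\geq N\big(2\log(1/m)-C\big)&&\text{for }x>x_1.
\end{align*}
Since $V_n/N\to(1-2\theta)/(4\theta)\in(0,\infty)$, there is a compact set $J$ that contains, for all large $n$, a solution $x$ of $\E_xV=V_n$. We fix this $x$.

\textbf{Step 2: $V$ is close to $V_n$.} Apply Lemmas~\ref{lem_domination} and~\ref{lem_Q} with $u$ of order $\log^2N$. Any two events of $\P_x$-probability at least $e^{-\log^2N}$ contain tame reliefs that differ by at most $C\sqrt N\log^2N$ strands. By tameness, their numbers of sources differ by at most $r=C\sqrt N\log^3N$. So $V$ is within $r$ of a median with probability at least $1-2e^{-\log^2N}$.

Moreover $\E_xe^{cV}=Z(xe^c)/Z(x)\leq e^{CN}$, so $\E_xV^2\leq CN^2$. By the Cauchy--Schwarz inequality, the median is within $r+1$ of the mean $V_n$. Thus $|V-V_n|\leq2r+1$ with probability $1-o(1)$.

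\textbf{Step 3: the exact value.} Call \emph{bud} a tree hanging from the core that consists of an edge up to a peak, followed by an edge down to a source. A bud has weight $x$. It can be attached on either side at any point inside an edge of the core, without changing the length of the core. So, given the relief with its buds erased, the number $Y$ of buds is Poisson with mean $\Lambda=2x\cdot(\text{length of the core})$. The number $V-Y$ is determined by this conditioning.

The core has length at least $\sum_tp_t(h_{t+1}-h_t)=\sum_tE_t/m$. Also $\E_x(Y-\Lambda)^2=\E_x\Lambda\leq V_n$. Together with Step 2, this shows that with probability at least $\frac12$,
\[cN\leq\Lambda\leq CN\qquad\text{and}\qquad|V_n-(V-Y)-\Lambda|\leq3r.\]
On this event, by Stirling's formula, $V=V_n$ has conditional probability at least $cN^{-1/2}e^{-Cr^2/N}$. This is at least $e^{-C\log^6N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_strands}]
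Take $x$ as in Lemma~\ref{lem_local}. The law of $U^{(n)}$ is $\P_x(\,\cdot\mid V=V_n)$. By Lemmas~\ref{lem_domination} and~\ref{lem_local}, it is at most $e^{C\log^6N}\Q$. Since $u\geq\log^6n$, both $\cA$ and $\cB$ have $\Q$-measure at least $e^{-Cu}$. We conclude by Lemma~\ref{lem_Q}, applied with $Cu$ in place of $u$.
\end{proof}

This completes the proof of Theorem~\ref{thm_sets}.

\section{Proof of Theorem~\ref{thm_functions}}\label{sec_functions}

\paragraph{The tail bound} Let $M$ be a median of $F(T^{(n)})$, and let $\sigma=\sqrt n\log^7n$. The sets $\{F\leq M\}$ and $\{F\geq M+r\sigma\}$ are at distance at least $r\sigma$. By Theorem~\ref{thm_sets}, for $r>C_\theta$ the second set has probability at most $e^{-r^2/C_\theta^2}$. The lower tail is treated in the same way. Integrating these bounds gives $|\E F-M|\leq C\sigma$. The stated inequality follows for $c_\theta$ small enough.

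\paragraph{A function with linear variance} Let $X$ be the number of vertices of degree one, that is, the number of loops of the dual map. A flip changes at most four degrees, so $X/4$ is Lipschitz.

Call \emph{blister} a planar piece of the dual map that has three vertices and is attached to the rest by a single edge. We require that neither the piece nor this edge contains the root. There are four possible pieces, with $0$, $1$, $1$ and $2$ loops.

Distinct blisters are disjoint. Replacing the content of one blister by another of the four pieces neither creates nor destroys a blister. So, given everything outside the blisters, their contents are independent and uniform. It follows that $\Var\,X$ is at least half the expected number of blisters.

A blister can be attached to the middle of any non-root edge of the dual of a map of $\cT(n-2,g)$. By Lemma~\ref{lem_BRL}, the expected number of blisters is therefore at least
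\[(3n-7)\,\frac{\tau(n-2,g)}{\tau(n,g)}\geq cn.\]
This finishes the proof. \qed

\end{document}
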